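\documentclass[12pt,reqno]{amsart}

\usepackage{a4,amsmath,amssymb,url}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\st}{\: : \: }
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Cg}{Cg}

\setenumerate{label=\textup{(\roman*)}, ref=\roman*, widest=(iii), leftmargin=10mm}


\begin{document}

\title[Algebras with few subpowers have short terms]{Finite algebras with few subpowers have short terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite algebra of finite signature with few subpowers. We show that every subalgebra of $A^n$ is produced from any generating set by terms of height $O(\log n)$, and hence of polynomial length. In particular, the $k$-ary term operations of $A$ have height $O(k)$. Examples show that congruence distributivity does not suffice for these bounds.
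\end{abstract}

\maketitle

\section{Introduction}

The \emph{length} of a term is the number of symbols in it, and its \emph{height} is the largest number of operation symbols on a branch of its tree. How large must terms be if they are to express all elements of a finite algebra in given generators? For groups this asks for the diameter of a Cayley graph. For the free algebras in the variety generated by a finite algebra $A$ it asks for the formula size and depth of the term operations of $A$. All signatures in this note are finite. Even so, a $k$-ary term operation may require a length that is doubly exponential in $k$; see~\cite{Ug}.

A finite algebra $A$ has \emph{few subpowers} if $A^n$ has at most $2^{n^{O(1)}}$ subalgebras. By~\cite{BIMMVW} this is equivalent to having a \emph{cube term}. The class contains all finite algebras with a Mal'cev term or a near unanimity term, and so all expansions of finite groups, quasigroups and lattices.

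For such $A$, Bulatov, Mayr and Szendrei~\cite{BMS}, extending~\cite{Ma}, proved that the elements of a subalgebra of $A^n$ can be computed from any generators by \emph{circuits} of polynomial size. As they point out, a circuit can be exponentially smaller than the term it represents. Unfolding their circuits gives only an exponential bound in $n$ on the length, and a doubly exponential bound for $k$-ary term operations. This leaves the problem of whether \emph{terms} of polynomial length always exist. Aichinger, Mudrinski and Opr\v{s}al~\cite{AMO} obtained good bounds on the height and length of term operations for primal algebras and for supernilpotent Mal'cev algebras. For groups see Horv\'ath and Nehaniv~\cite{HN} and the diameter bounds of Babai and Seress~\cite{BS}. To our knowledge the problem has remained open even for finite loops and for finite expanded groups.

We solve it for all algebras with few subpowers. More generally, Theorem~\ref{thm:main} shows that terms of height $O(\log(\ell+2))$ suffice in every finite algebra $B$ in the variety generated by $A$, where $\ell$ is the length of the congruence lattice of $B$. For instance, if $A$ is a loop or an expanded group, then terms of length polylogarithmic in $|B|$ suffice.

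Our starting point is the argument by which Kearnes, Mayr and Ru\v{s}kuc~\cite[Theorem 2.1]{KMR} bound the nilpotency class of quotients of subdirect products; their addendum traces that theorem to Gorchakov. It rests on the fact that a commutator of projection kernels vanishes on all the coordinates involved, and they observe that it applies in any congruence modular variety. In Section~\ref{sec:nonab} we turn such commutators into terms and arrange them in a balanced tree, as is done for products of simple groups in~\cite{BS}. This deals with non-abelian chief factors. In Section~\ref{sec:ab} we treat abelian chief factors, where a product of annihilators takes the place of the commutator of kernels. The two cases are combined in Section~\ref{sec:main}. In Section~\ref{sec:ex} we prove a converse: every finite idempotent algebra without a cube term has a subpower with an expansion that requires terms of exponential height.

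We use the following notation. Let $[n]:=\{1,\dots,n\}$. Generating sets are assumed to be non-empty. If $X$ generates a finite algebra $B$, then $X_h$ denotes the set of values of terms of height at most $h$ at elements of $X$, and
\[
\hgt(B,X):=\min\{h\st X_h=B\}.
\]
The sets $X_h$ increase strictly until they reach $B$, so
\begin{equation}\label{eq:triv}
\hgt(B,X)<|B|.
\end{equation}
The image of $X$ in a quotient of $B$ is again called $X$. We write $\ell(B)$ for the length of a longest chain of congruences of $B$, and $\Cg(E)$ for the congruence generated by $E$. For a surjective homomorphism $\pi$ and a congruence $\alpha$ of its domain, $\pi(\alpha)$ is the congruence generated by the image of $\alpha$.

In Sections~\ref{sec:nonab}--\ref{sec:main} we fix a finite algebra $A$ with a cube term, and let $\V$ be the variety it generates. Then $\V$ is congruence modular~\cite{BIMMVW}, and the following three facts are available in it.

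\begin{enumerate}[label=\textsf{[C\arabic*]}, ref=\textsf{[C\arabic*]}, widest=(C3), leftmargin=12mm]
\item\label{it:C1}
The commutator of congruences is monotone, $[\alpha,\beta]\leq\alpha\wedge\beta$, and $\pi([\alpha,\beta])=[\pi(\alpha),\pi(\beta)]$ for every surjective homomorphism $\pi$.
\item\label{it:C2}
There is a term $m$ with $m(x,x,y)\approx y$ and the following properties. If $\theta$ is an abelian congruence, then each class $o/\theta$ is an abelian group with zero $o$ under $x+y:=m(x,o,y)$. On this class $m(x,y,z)=x-y+z$. Every unary polynomial $f$ restricts to a group homomorphism $o/\theta\to f(o)/\theta$.
\item\label{it:C3}
For some $d\geq2$ there are terms $P,s,p$ of arities $d+3$, $d$, $3$ such that
\begin{gather*}
P(x,x,y;z,y,\dots,y)\approx y,\qquad P(y,x,x;y,\dots,z,\dots,y)\approx y,\\
s(x,y,\dots,y)\approx p(x,y,y),\qquad s(y,\dots,z,\dots,y)\approx y,\\
p(x,x,y)\approx y,\qquad p(p(x,y,y),y,y)\approx p(x,y,y).
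\end{gather*}
In the list $y,\dots,z,\dots,y$ the single $z$ may occupy any of the places $2,\dots,d$.
\end{enumerate}

For \ref{it:C1} and \ref{it:C2} see \cite[Chapters 4 and 5]{FM}. In \ref{it:C3}, $P$ is a $(1,d-1)$-parallelogram term, which exists by \cite[Theorem 3.5]{KS}. The other two terms are derived from it as in \cite{BIMMVW,BMS}. Put
\[
s_1(x_1,\dots,x_d):=P(x_1,x_2,x_2;x_1,\dots,x_d),
\]
and let $s_j$ be its $j$th iterate in the first variable. For $N:=|A|!$, the $N$th power of any self-map of $A$ is idempotent. So we may take $s:=s_N$ and
\[
p(x,u,y):=s_{N-1}\bigl(P(x,u,y;x,y,\dots,y),y,\dots,y\bigr).
\]

\section{Non-abelian layers}
\label{sec:nonab}

Let $S\in\V$ be a finite algebra with a minimal congruence $\mu$ such that $[\mu,\mu]=\mu$. In this section and the next, implied constants depend only on $\V$ and $S$. We first express the commutator by terms.

\begin{lem}\label{lem:comm}
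Let $(a,b),(a',b')\in\mu$ with $a\neq b$ and $a'\neq b'$. There are terms $t_1,t_2$ in variables $x,y,x',y'$ and $z_c$ \textup{(}$c\in S$\textup{)} such that
\begin{enumerate}
\item in every member of $\V$ they take equal values whenever $x=y$ or $x'=y'$;
\item in $S$ they take different values at $(x,y,x',y')=(a,b,a',b')$, $z_c=c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be free in $\V$ on these variables, and let $\pi\colon F\to S$ be the surjection given by the assignment in (ii). Put $\alpha:=\Cg(x,y)$ and $\beta:=\Cg(x',y')$. By \ref{it:C1}, $\pi([\alpha,\beta])=[\mu,\mu]\neq0$. So some $(t_1,t_2)\in[\alpha,\beta]$ has $\pi(t_1)\neq\pi(t_2)$. This pair lies in $\alpha\wedge\beta$, which gives (i).
\end{proof}

Now let $B\in\V$ be finite and generated by $X$. Let $\theta$ be a congruence of $B$, and let $\pi_1,\dots,\pi_n\colon B\to S$ be surjective homomorphisms, $n\geq1$. We write $u_i:=\pi_i(u)$ and $\eta_I:=\bigwedge_{i\in I}\ker\pi_i$. The \emph{support} of $(u,v)\in\theta$ is $\{i\in[n]\st u_i\neq v_i\}$. For the rest of the section we assume:

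\begin{enumerate}[label=\textsf{[N\arabic*]}, ref=\textsf{[N\arabic*]}, widest=(N3), leftmargin=12mm]
\item\label{it:N1} if $(u,v)\in\theta$, then $(u_i,v_i)\in\mu$ for all $i\in[n]$;
\item\label{it:N2} if $(u,v)\in\theta$ has empty support, then $u=v$;
\item\label{it:N3} for each $i\in[n]$, some pair in $\theta$ has support $\{i\}$.
\end{enumerate}
Set
\begin{equation}\label{eq:h}
h:=\max\bigl\{\hgt\bigl(B/(\theta\wedge\eta_I),X\bigr)\st I\subseteq[n],\ |I|\leq d\bigr\}.
\end{equation}

\begin{lem}\label{lem:fork}
There is $h'=h+O(\log(n+1))$ with the following property. Let $i\in[n]$, and let $(a,b)\in\mu$ satisfy $p(a,b,b)=a$. Then some $(u,v)\in\theta\cap X_{h'}^2$ has support contained in $\{i\}$ and satisfies $(u_i,v_i)=(a,b)$.
\end{lem}

\begin{proof}
Take a pair with support $\{i\}$ from \ref{it:N3}. For $j\in[n]$, replace its entries by elements of $X_h$ in the same classes of $\theta\wedge\eta_{\{i,j\}}$. We obtain $n$ pairs in $\theta\cap X_h^2$ whose supports have intersection $\{i\}$.

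By \eqref{eq:triv} we can choose $z_c\in X_{|S|}$ with $\pi_i(z_c)=c$ for each $c\in S$. Suppose that the supports of $(u,v),(u',v')\in\theta$ both contain $i$. Apply Lemma~\ref{lem:comm} to $(u_i,v_i)$ and $(u'_i,v'_i)$, and evaluate $(t_1,t_2)$ at $u,v,u',v'$ and the $z_c$. By (i), applied in $B/\theta$ and in $S$, the resulting pair is in $\theta$ and its support lies in both given supports. By (ii) its support contains $i$. Only finitely many terms $t_1,t_2$ are needed for $S$, so this merging adds $O(1)$ to the height. After $\lceil\log_2n\rceil$ rounds of merging we have a pair $(u,v)\in\theta$ with support $\{i\}$ and entries in $X_{h+O(\log(n+1))}$.

Let $R\leq B^2$ be generated by $(u,v)$, $(v,u)$ and the pairs $(x,x)$ for $x\in X$. All members of $R$ lie in $\theta$ and have support contained in $\{i\}$. The image $\tau\leq S^2$ of $R$ under $\pi_i$ is reflexive and symmetric, and its transitive closure is $\mu$ by minimality. By \eqref{eq:triv}, each element of $\tau$ is reached from the generators by a term of height less than $|S|^2$. It therefore suffices to show that $(a,b)\in\tau$.

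Let $k\geq1$ be least such that $(a,b)$ lies in the relational power $\tau^k$, and suppose that $k\geq2$. Then there is $c\in S$ such that $(a,c)$, $(b,c)$ and $(b,b)$ all lie in the subalgebra $\tau^{k-1}$ of $S^2$. Hence so does $\bigl(p(a,b,b),p(c,c,b)\bigr)=(a,b)$, a contradiction.
\end{proof}

In \cite{BIMMVW,BMS} pairs of this kind are used to correct a tuple one coordinate at a time. Since our pairs disturb no other coordinate, we can correct a fixed proportion of the coordinates at once.

\begin{lem}\label{lem:nonab}
$\hgt(B,X)\leq h+O(\log(n+1))$.
\end{lem}

\begin{proof}
Fix $b\in B$. For $\emptyset\neq J\subseteq[n]$ we use the following terms.
\begin{itemize}
\item A \emph{$J$-approximation} is an element $w\in b/\theta$ with $w_i=b_i$ for all $i\in J$.
\item A tuple $a\in S^J$ is \emph{admissible} if $(a_i,b_i)\in\mu$ and $p(a_i,b_i,b_i)=a_i$ for all $i\in J$.
\item A \emph{fork} for $a$ is a pair $(u,v)\in\theta$ with support in $J$ and $(u_i,v_i)=(a_i,b_i)$ for all $i\in J$.
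\end{itemize}
Let $g(k)$ be the least $t\geq h$ such that, whenever $1\leq|J|\leq k$, the set $X_t$ contains a $J$-approximation and both entries of a fork for each admissible $a\in S^J$. By \eqref{eq:h} and Lemma~\ref{lem:fork}, $g(1)\leq h+O(\log(n+1))$. We claim that
\begin{equation}\label{eq:rec}
g(k)\leq g(k')+O(1)\quad\text{for } k\geq2,\ k':=\Bigl\lfloor\Bigl(1-\frac1{2d}\Bigr)k\Bigr\rfloor.
\end{equation}
Let $2\leq|J|\leq k$.

We first construct a $J$-approximation. If $|J|\leq d$, there is one in $X_h$. Otherwise partition $J$ into sets $J_1,\dots,J_d$ of size at least $|J|/(2d)$. Then $J_1$ and all the $J\setminus J_j$ have size at most $k'$. Choose a $(J\setminus J_j)$-approximation $w^j\in X_{g(k')}$ for each $j\in[d]$, and put
\[
w:=s(w^1,\dots,w^d).
\]
By \ref{it:C3}, $w$ is a $(J\setminus J_1)$-approximation and $w_i=p(w^1_i,b_i,b_i)$ for $i\in J_1$. By \ref{it:C3} and \ref{it:N1}, the tuple $(w_i)_{i\in J_1}$ is admissible. Let $(u,v)$ be a fork for it with entries in $X_{g(k')}$, and consider
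\[
w^*:=P(w,u,v;w^1,\dots,w^d).
\]
We have
\[
w^*_i=\begin{cases}
P(w_i,w_i,b_i;w^1_i,b_i,\dots,b_i)=b_i&\text{if } i\in J_1,\\
P(b_i,u_i,u_i;b_i,\dots,w^j_i,\dots,b_i)=b_i&\text{if } i\in J_j,\ j\geq2.
\end{cases}
\]
Modulo $\theta$ the element $w^*$ equals $P(b,u,u;b,\dots,b)=b$. So in either case there is a $J$-approximation $w^*\in X_{g(k')+O(1)}$.

Next let $a\in S^J$ be admissible. Partition $J$ into two non-empty sets $J',J''$ of size at most $\lceil k/2\rceil\leq k'$. Take forks $(u',v')$ and $(u'',v'')$, with entries in $X_{g(k')}$, for the restrictions of $a$ to $J'$ and $J''$. Put
\[
u^*:=p\bigl(u'',v'',p(u',v',w^*)\bigr).
\]
For $i\in J'$ we have $u''_i=v''_i$, and for $i\in J''$ we have $u'_i=v'_i$. In both cases the identity $p(x,x,y)\approx y$ gives $u^*_i=p(a_i,b_i,b_i)=a_i$. The same identity shows that $u^*$ and $w^*$ agree outside $J$ and modulo $\theta$. Thus $(u^*,w^*)$ is a fork for $a$, and \eqref{eq:rec} is proved.

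It follows that $g(n)\leq h+O(\log(n+1))$. By \ref{it:N2}, the only $[n]$-approximation is $b$ itself.
\end{proof}

\section{Abelian layers}
\label{sec:ab}

We begin with two standard observations on abelian congruences and one on rings.

\begin{lem}\label{lem:class}
Let $\theta$ be an abelian congruence of $F\in\V$, and let $o\in F$.
\begin{enumerate}
\item\label{it:gen} If $E\subseteq\theta$, then $o/\Cg(E)$ is the subgroup of $o/\theta$ generated by the elements $f(v)$, where $(u,v)\in E$ and $f$ is a unary polynomial with $f(u)=o$.
\item\label{it:onto} A surjective homomorphism $\psi$ with domain $F$ maps the group $o/\theta$ homomorphically onto $\psi(o)/\psi(\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:gen} The class $o/\Cg(E)$ is a subgroup containing these elements. By Mal'cev's description of $\Cg(E)$, each of its members is joined to $o$ by a chain with links of the form $\{g(u),g(v)\}$, where $(u,v)\in E$ and $g$ is a unary polynomial. For such a link, $f(x):=m(g(x),g(u),o)$ satisfies $f(u)=o$ and $f(v)=g(v)-g(u)$. Summing along the chain gives the assertion.

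\eqref{it:onto} The congruence $\psi(\theta)$ is abelian by \ref{it:C1}, and $\psi$ preserves $m$. Let $\kappa:=\ker\psi$. If $a\mathrel{\theta}b\mathrel{\kappa}c$, then $a\mathrel{\kappa}m(a,b,c)\mathrel{\theta}c$ by \ref{it:C2}. So $\theta$ and $\kappa$ permute, which gives surjectivity.
\end{proof}

\begin{lem}\label{lem:ring}
Let $\Lambda$ be a finite ring with $1$, and let $K_1,\dots,K_k$ be distinct maximal ideals of index at most $q$. Let $L$ be an additive subgroup with $L+(K_i\cap K_j)=\Lambda$ for all $i,j\in[k]$. Then, modulo $K_1\cap\dots\cap K_k$, every element of $\Lambda$ is a sum of products of $1+\lceil q\ln k\rceil$ elements of $L$.
\end{lem}

\begin{proof}
For $j\neq i$ the group $L$ maps onto $\Lambda/K_i\times\Lambda/K_j$. Hence a uniformly random element of $L\cap(1+K_i)$ lies in $K_j$ with probability at least $1/q$. Let $r:=\lceil q\ln k\rceil$. Since $(k-1)(1-1/q)^r<1$, some product $\varepsilon_i$ of $r$ elements of $L\cap(1+K_i)$ lies in every $K_j$ with $j\neq i$. Given $\lambda\in\Lambda$, choose $\lambda_i\in L\cap(\lambda+K_i)$. Then $\lambda\equiv\sum_i\varepsilon_i\lambda_i$ modulo each $K_j$.
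\end{proof}

For the rest of the section let $S,C\in\V$ be finite, and let $\mu$ be an abelian minimal congruence of $S$. Let $F\leq C\times S^n$ be generated by $X$, and assume that the projections $\pi_i\colon F\to S$ are surjective. Let $\theta$ be the kernel of the natural map $F\to C\times(S/\mu)^n$. By \ref{it:C1}, $[\theta,\theta]$ lies in all projection kernels, so $\theta$ is abelian.

We use a two-class version of the rings in \cite[Chapter 9]{FM}. For $o_1,o_2\in F$, consider the abelian group
\[
W:=o_1/\theta\oplus o_2/\theta.
\]
By a \emph{matrix} we mean a family $(f_{jk})_{j,k\in[2]}$ of unary polynomials of $F$ with $f_{jk}(o_k)=o_j$. It acts on $W$ by
\[
(x_1,x_2)\mapsto\bigl(f_{11}(x_1)+f_{12}(x_2),\ f_{21}(x_1)+f_{22}(x_2)\bigr).
\]
By \ref{it:C2} these maps are endomorphisms, and they form a ring $\Lambda$ with $1$. For a surjective homomorphism $\psi\colon F\to Q$ put
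\[
W_\psi:=\psi(o_1)/\psi(\theta)\oplus\psi(o_2)/\psi(\theta).
\]
By Lemma~\ref{lem:class}\eqref{it:onto} this is a quotient $\Lambda$-module of $W$. A matrix acts on it through the polynomials of $Q$ induced by its entries.

\begin{lem}\label{lem:mod}
The following hold for every surjective homomorphism $\psi\colon F\to Q$.
\begin{enumerate}
\item\label{it:lift} Each unary polynomial $f$ of $Q$ with $f(\psi(o_k))=\psi(o_j)$ agrees on $\psi(o_k)/\psi(\theta)$ with the map induced by the $(j,k)$ entry of some matrix.
\item\label{it:ss} $W_\psi$ is a direct sum of at most $\ell(Q)$ simple modules, each isomorphic to some $W_{\pi_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:lift} Lift $f$ to a polynomial $g$ of $F$, and take the entry
\begin{equation}\label{eq:entry}
x\mapsto m\bigl(g(x),g(o_k),o_j\bigr).
\end{equation}

\eqref{it:ss} The projections of $W$ onto its two summands belong to $\Lambda$. So each submodule of $W_\psi$ has the form $N_1\oplus N_2$. Let $\nu$ be the congruence of $Q$ generated by the pairs $(\psi(o_k),x)$ for $k\in[2]$, $x\in N_k$. By \eqref{it:lift} and Lemma~\ref{lem:class}\eqref{it:gen}, we have $\psi(o_j)/\nu=N_j$ for $j\in[2]$. Hence the submodules of $W_\psi$ embed, as an ordered set, into the congruences of $Q$ below $\psi(\theta)$.

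In particular $W_\psi$ has composition length at most $\ell(Q)$. Since $\pi_i(\theta)\leq\mu$, it also follows that each $W_{\pi_i}$ is simple or zero. Finally, $W$ embeds into $\bigoplus_iW_{\pi_i}$, and $W_\psi$ is a quotient of $W$.
\end{proof}

\begin{lem}\label{lem:ab}
If $\varphi\colon F\to B$ is a surjective homomorphism, then
\[
\hgt(B,X)\leq\hgt\bigl(B/\varphi(\theta),X\bigr)+O\bigl(\log(\ell(B)+2)\bigr).
\]
\end{lem}

\begin{proof}
Write $\beta:=\varphi(\theta)$, $\ell:=\ell(B)$ and $h:=\hgt(B/\beta,X)$. The sets $X_t$ will be formed in $B$.

We claim that $E:=\beta\cap X_{h+1}^2$ generates $\beta$. A basic operation applied to elements of $X_h$ gives an element of $X_{h+1}$, which is $E$-related to an element of $X_h$. So the union of the $\Cg(E)$-classes that meet $X_h$ is a subalgebra containing $X$, and therefore equals $B$. Thus any pair in $\beta$ is congruent modulo $\Cg(E)$ to a pair in $\beta\cap X_h^2\subseteq E$, which proves the claim.

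Every $\beta$-class has the form $b/\beta$ with $b\in X_h$. By Lemma~\ref{lem:class}\eqref{it:gen}, this group is generated by elements $f(v)$ with $(u,v)\in E$ and $f(u)=b$. Fix such $f,u,v$. Choose preimages $o_1,o_2\in F$ of $u,b$, and form $\Lambda$ as above. By Lemma~\ref{lem:mod}\eqref{it:lift}, $f(v)$ is the second component of $\lambda(v,b)\in W_\varphi$ for some $\lambda\in\Lambda$.

Let $q:=|S|^{2|S|^2}$. Call a matrix \emph{short} if each of its entries has the form \eqref{eq:entry}, with $g$ given by a term of height at most $q$ in $x$ and elements of $X$. Let $L$ be the additive subgroup of $\Lambda$ generated by the short matrices. For $i,j\in[n]$, the unary polynomials of $(\pi_i,\pi_j)(F)\leq S^2$ form an algebra of size at most $q$. It is generated by the identity map and the constants from $X$. Hence, by \eqref{eq:triv}, every matrix acts on $W_{\pi_i}\oplus W_{\pi_j}$ in the same way as some short matrix.

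If $W_\varphi$ is zero, then $b/\beta=\{b\}$ and there is nothing to prove for this class. Otherwise select one $W_{\pi_i}$ for each isomorphism type of simple summand of $W_\varphi$. By Lemma~\ref{lem:mod}\eqref{it:ss} we select at most $\ell$ modules. Their annihilators are distinct maximal ideals of index at most $q$, and the intersection of these annihilates $W_\varphi$. By Lemma~\ref{lem:ring}, $\lambda$ acts on $W_\varphi$ as a sum of products of $O(\log(\ell+2))$ short matrices.

For $t\geq h+1$, a short matrix sends elements of $W_\varphi$ with components in $X_t$ to elements with components in $X_{t+O(1)}$. It follows that $f(v)$ is a sum of elements of $(b/\beta)\cap X_{h'}$, where $h'=h+O(\log(\ell+2))$. So these elements generate $b/\beta$.

By Lemma~\ref{lem:mod}\eqref{it:ss}, the group $b/\beta$ has order at most $|S|^{2\ell}$ and exponent dividing $|S|!$. Hence $O(\ell)$ of these generators suffice, and each element of $b/\beta$ is a sum of $O(\ell)$ of them. Bracketing the sum as a balanced tree, with $x+y=m(x,b,y)$, adds $O(\log(\ell+2))$ to the height.
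\end{proof}

\section{Logarithmic height suffices}
\label{sec:main}

The two kinds of layer combine to give the main theorem.

\begin{thm}\label{thm:main}
Let $A$ be a finite algebra of finite signature with few subpowers. There is a constant $c$ such that
\begin{equation}\label{eq:main}
\hgt(B,X)\leq c\log\bigl(\ell(B)+2\bigr)
\end{equation}
for every finite algebra $B$ in the variety generated by $A$ and every generating set $X$ of $B$.
\end{thm}

\begin{proof}
Let $\K$ be a finite set of finite members of $\V$, taken up to isomorphism and closed under subalgebras and homomorphic images, and let $e\in\N$. Let $\mathcal C(\K,e)$ be the class of homomorphic images of algebras
\begin{equation}\label{eq:F}
F\leq D\times A_1\times\dots\times A_k\qquad(k\geq0,\ A_i\in\K,\ D\in\V,\ |D|\leq e).
\end{equation}
We prove by induction on $|\K|$, for all $e$ simultaneously, that \eqref{eq:main} holds on $\mathcal C(\K,e)$ with a constant depending on $\K$ and $e$. The theorem is the case where $e=1$ and $\K$ consists of the homomorphic images of subalgebras of $A$.

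If all members of $\K$ are trivial, then $|B|\leq e$ and \eqref{eq:triv} applies. Otherwise let $S$ be a member of largest size. Then $\K':=\K\setminus\{S\}$ is again closed under subalgebras and homomorphic images.

Let $B\in\mathcal C(\K,e)$ be generated by $X$. There is a surjection $\varphi\colon F\to B$, with $F$ as in \eqref{eq:F}, that maps some generating set of $F$ onto $X$. Choose one for which the number $n$ of factors $A_i$ equal to $S$ is least. We may assume that $n\geq1$, since otherwise $B\in\mathcal C(\K',e)$. By minimality, the corresponding projections $\pi_1,\dots,\pi_n\colon F\to S$ are surjective and $S$ is subdirectly irreducible. Let $\mu$ be its monolith. Write $F\leq C\times S^n$, and let $\theta$ be the kernel of $F\to C\times(S/\mu)^n$.

If $\mu$ is abelian, then \eqref{eq:main} follows from Lemma~\ref{lem:ab} and the induction hypothesis for $B/\varphi(\theta)\in\mathcal C(\K',e)$.

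Suppose that $\mu$ is non-abelian. Let $\kappa:=\ker\varphi$ and $\rho_i:=\ker\pi_i$. Let $\rho_i'$ be the kernel of the projection of $F$ that omits only the $i$th copy of $S$. We claim that
\begin{equation}\label{eq:min}
\theta\wedge\rho_i'\neq0\quad\text{and}\quad\kappa\leq\rho_i\qquad\text{for all } i\in[n].
\end{equation}
If $\theta\wedge\rho_i'=0$, then the $i$th copy of $S$ can be replaced by $S/\mu$, contrary to the choice of $n$. This proves the first assertion, and shows that $\pi_i(\rho_i')\geq\mu$. If $\kappa\not\leq\rho_i$, then also $\pi_i(\kappa)\geq\mu$. By \ref{it:C1}, the congruence $\delta:=[\kappa,\rho_i']$ then satisfies $\delta\leq\kappa\wedge\rho_i'$ and $\delta\not\leq\rho_i$. Modularity gives $\rho_i'\wedge(\rho_i\vee\delta)=\delta$. So $F/\delta$ embeds into a product in which the $i$th copy of $S$ is replaced by a proper quotient. As $\varphi$ factors through $F/\delta$, this again contradicts the choice of $n$, and \eqref{eq:min} is proved.

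By \eqref{eq:min}, each $\pi_i$ induces a surjection $B\to S$. We check the assumptions of Section~\ref{sec:nonab} for these maps and the congruence $\varphi(\theta)=(\theta\vee\kappa)/\kappa$. Both $\theta$ and $\kappa$ lie in $\pi_i^{-1}(\mu)$, which gives \ref{it:N1}. For $\rho:=\rho_1\wedge\dots\wedge\rho_n$, modularity yields
\[
(\theta\vee\kappa)\wedge\rho=(\theta\wedge\rho)\vee\kappa=\kappa,
\]
which is \ref{it:N2}. The first assertion in \eqref{eq:min} gives \ref{it:N3}. By \ref{it:N3} the chain $\eta_\emptyset\geq\eta_{[1]}\geq\dots\geq\eta_{[n]}$ is strictly decreasing, so $n\leq\ell(B)$.

For $|I|\leq d$, the algebra $B/(\varphi(\theta)\wedge\eta_I)$ is a homomorphic image of a subalgebra of $S^I\times C\times(S/\mu)^n$. Absorbing $S^I$ into $D$, we see that it lies in $\mathcal C(\K',e|S|^d)$. By the induction hypothesis, the number $h$ in \eqref{eq:h} is at most a constant times $\log(\ell(B)+2)$. Lemma~\ref{lem:nonab} now gives \eqref{eq:main}.
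\end{proof}

\begin{cor}\label{cor:main}
Let $A$ be a finite algebra of finite signature with few subpowers. The following hold with constants depending only on $A$.
\begin{enumerate}
\item\label{it:sub} For $n\geq2$, every element of the subalgebra generated by $X\subseteq A^n$ is the value at elements of $X$ of a term of height $O(\log n)$ and length $n^{O(1)}$.
\item\label{it:op} Every $k$-ary term operation of $A$ is induced by a term of height $O(k)$ and length $2^{O(k)}$. The same holds for polynomial operations.
\item\label{it:quasi} Suppose that $A$ is an expansion of a quasigroup. In each finite algebra $B$ of the variety generated by $A$, all elements are expressed in any generating set by terms of length $(2+\log_2|B|)^{O(1)}$.
\end{enumerate}
\end{cor}

\begin{proof}
A term of height $h$ has length $2^{O(h)}$.

\eqref{it:sub} Let $B\leq A^n$ have projection kernels $\rho_1,\dots,\rho_n$. By modularity, the interval between $\rho_1\wedge\dots\wedge\rho_i$ and $\rho_1\wedge\dots\wedge\rho_{i-1}$ embeds into the congruence lattice of $B/\rho_i$. Hence $\ell(B)\leq n|A|$.

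\eqref{it:op} Apply \eqref{it:sub} to the subalgebra of $A^{A^k}$ generated by the projections. For polynomial operations, first add the constants to the signature.

\eqref{it:quasi} The two divisions of a finite quasigroup are term operations, so $B$ is also an expansion of a quasigroup. The classes of any congruence of $B$ therefore have equal size, and $\ell(B)\leq\log_2|B|$.
\end{proof}

\begin{rem}
The height bounds in \eqref{it:sub} and \eqref{it:op} are sharp. Suppose that $A$ is not a direct product of nilpotent algebras of prime power order. By a theorem of Kearnes~\cite{Ke} on congruence modular varieties, there is $\epsilon>0$ such that $A$ has at least $2^{2^{\epsilon k}}$ term operations of arity $k$ for all large $k$. There are only $(k+1)^{2^{O(h)}}$ terms of height at most $h$ in $k$ variables. So the height required for the $k$-ary term operations of $A$ is $\Theta(k)$. The excluded algebras are the supernilpotent ones treated in~\cite{AMO}.
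\end{rem}

We also obtain a polynomial bound on equational complexity in the sense of~\cite{MSW}. It applies to all finite loops and non-associative rings, whether finitely based or not.

\begin{cor}
Let $A$ be a finite expansion of a quasigroup. There is a constant $c$ such that a non-trivial finite algebra $B$ of the same signature lies in the variety generated by $A$ as soon as it satisfies all identities of $A$ of length at most $|B|^c$.
\end{cor}

\begin{proof}
For large $c$ these identities make $B$ an expansion of a quasigroup. A proper subquasigroup has at most half the size, so $B$ has a generating set of size $k\leq1+\log_2|B|$. Choose a term of length $2^{O(k)}$ for each $k$-ary term operation of $A$. Consider the identities of $A$ of the forms $x_i\approx t$ and $f(t_1,\dots,t_r)\approx t$, with $f$ a basic operation and $t,t_1,\dots,t_r$ among the chosen terms. They have length $|B|^{O(1)}$. If $B$ satisfies them, then evaluating the chosen terms at the generators is a homomorphism from the free algebra of rank $k$ in $\V$ onto $B$.
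\end{proof}

\section{A family of examples}
\label{sec:ex}

In this section $A$ is no longer assumed to have a cube term. Our examples are in the spirit of Ugol'nikov's~\cite{Ug}. The device of letting the given operations act either as projections or by returning a useless value is that of Shriner~\cite{Sh}.

Let $A$ be a finite idempotent algebra without a cube term. By Markovi\'c, Mar\'oti and McKenzie~\cite{MMM}, it has subuniverses $\emptyset\neq C\subsetneq D$ with the following property. Every basic operation $q$ has a place $i$ such that $q(x_1,\dots,x_r)\in C$ whenever $x_1,\dots,x_r\in D$ and $x_i\in C$. Hence
\[
E:=D^4\setminus(D\setminus C)^4
\]
is a subalgebra of $A^4$. Name the four coordinates $0,1,a,b$. For $x\in E$, put $\bar x:=j$ if $j$ is the only coordinate of $x$ with entry in $C$, and put $\bar x:=\infty$ if there are several. For $q$ and $i$ as above,
\begin{equation}\label{eq:proj}
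\overline{q(x_1,\dots,x_r)}\in\{\bar x_i,\infty\}\quad\text{for all } x_1,\dots,x_r\in E.
\end{equation}
For each $j\in\{0,1,a,b,\infty\}$ choose $e_j\in E$ with $\bar e_j=j$. Let $E^+$ be the expansion of $E$ by the operations
\begin{align*}
x\wedge y&:=\begin{cases}e_{\min(\bar x,\bar y)}&\text{if }\bar x,\bar y\in\{0,1\},\\ e_\infty&\text{otherwise},\end{cases}\\
f(x,y,z)&:=\begin{cases}e_{\bar x}&\text{if }\bar x=\bar y\in\{a,b\}\text{ and }\bar z=0,\\
e_b&\text{if }\bar x=\bar y\in\{a,b\}\text{ and }\bar z=1,\\ e_\infty&\text{otherwise}.\end{cases}
\end{align*}

\begin{lem}\label{lem:ex}
Let $k\geq1$ and $N:=\binom{k}{\lceil k/2\rceil}$. Some $(k+1)$-ary term operation of $E^+$ is induced only by terms of height at least $N$ and length at least $2^N$.
\end{lem}

\begin{proof}
For $T\subseteq[k]$, evaluate a term $t(y,x_1,\dots,x_k)$ at $y=e_a$, $x_i=e_1$ for $i\in T$, and $x_i=e_0$ for $i\notin T$. If the value is $x$, put $\bar t(T):=\bar x$. We claim:
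\begin{enumerate}
\item if $\bar t$ takes values in $\{0,1\}$, then $\bar t^{-1}(1)$ consists of all supersets of a single set;
\item if $\bar t$ takes values in $\{a,b\}$ and $\bar t^{-1}(b)$ has $r$ minimal members, then $t$ has height at least $r$ and length at least $2^r$.
\end{enumerate}
We use induction on $t$. Both claims hold for variables. If the outermost symbol of $t$ is an operation of $A$, then by \eqref{eq:proj} some proper subterm has the same function $\bar t$.

The remaining case in (i) is $t=t_1\wedge t_2$, where $\bar t_1$ and $\bar t_2$ take values in $\{0,1\}$. Here the claim is immediate. The remaining case in (ii) is $t=f(t_1,t_2,t_3)$. Then $\bar t_1=\bar t_2$ takes values in $\{a,b\}$, the function $\bar t_3$ takes values in $\{0,1\}$, and
\[
\bar t^{-1}(b)=\bar t_1^{-1}(b)\cup\bar t_3^{-1}(1).
\]
By (i), the set $\bar t_1^{-1}(b)=\bar t_2^{-1}(b)$ has at least $r-1$ minimal members. So (ii) follows from the induction hypothesis for $t_1$ and $t_2$.

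Now list the $\lceil k/2\rceil$-element subsets of $[k]$ as $T_1,\dots,T_N$, and define
\[
u_0:=y,\qquad u_j:=f\Bigl(u_{j-1},u_{j-1},\bigwedge_{i\in T_j}x_i\Bigr).
\]
Then $\bar u_N$ takes values in $\{a,b\}$, and the minimal members of $\bar u_N^{-1}(b)$ are $T_1,\dots,T_N$. Claim (ii) applies to every term that induces the same operation as $u_N$.
\end{proof}

Cube terms are inherited by subpowers and by expansions. So Corollary~\ref{cor:main} and Lemma~\ref{lem:ex} together give the following characterization.

\begin{thm}
For a finite idempotent algebra $A$ of finite signature, the following are equivalent:
\begin{enumerate}
\item $A$ has few subpowers;
\item in each expansion of a subalgebra of $A^4$ by finitely many operations, the $k$-ary term operations are induced by terms of height $O(k)$;
\item in each such expansion, they are induced by terms of length $2^{O(k)}$.
\end{enumerate}
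\end{thm}

\begin{rem}
Let $A:=(\{0,1\},q)$ with $q(x,y,z):=x\vee(\neg y\wedge z)$. The construction above applies with $C=\{1\}$ and $D=\{0,1\}$. The operations
\[
x,\quad x,\quad q(x,y,z),\quad q(z,z,x),\quad q(z,y,x),\quad z
\]
form a sequence of J\'onsson terms, so $E^+$ generates a congruence distributive variety. Thus the hypothesis of Theorem~\ref{thm:main} cannot be weakened to congruence modularity, nor replaced by congruence distributivity.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AMO}
E.~Aichinger, N.~Mudrinski and J.~Opr\v{s}al,
\emph{Complexity of term representations of finitary functions},
Internat. J. Algebra Comput. \textbf{28} (2018), 1101--1118.

\bibitem{BS}
L.~Babai and \'A.~Seress,
\emph{On the diameter of permutation groups},
European J. Combin. \textbf{13} (1992), 231--243.

\bibitem{BIMMVW}
J.~Berman, P.~Idziak, P.~Markovi\'c, R.~McKenzie, M.~Valeriote and R.~Willard,
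\emph{Varieties with few subalgebras of powers},
Trans. Amer. Math. Soc. \textbf{362} (2010), 1445--1473.

\bibitem{BMS}
A.~Bulatov, P.~Mayr and \'A.~Szendrei,
\emph{The subpower membership problem for finite algebras with cube terms},
Log. Methods Comput. Sci. \textbf{15} (2019), no.~1, Paper~11.

\bibitem{FM}
R.~Freese and R.~McKenzie,
\emph{Commutator theory for congruence modular varieties},
London Math. Soc. Lecture Note Ser. 125, Cambridge University Press, 1987.

\bibitem{HN}
G.~Horv\'ath and C.~L.~Nehaniv,
\emph{Length of polynomials over finite groups},
J. Comput. System Sci. \textbf{81} (2015), 1614--1622.

\bibitem{Ke}
K.~Kearnes,
\emph{Congruence modular varieties with small free spectra},
Algebra Universalis \textbf{42} (1999), 165--181.

\bibitem{KMR}
K.~Kearnes, P.~Mayr and N.~Ru\v{s}kuc,
\emph{Solvable quotients of subdirect products of perfect groups are nilpotent},
Bull. Lond. Math. Soc. \textbf{50} (2018), 1016--1026; addendum in the arXiv version.

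\bibitem{KS}
K.~Kearnes and \'A.~Szendrei,
\emph{Clones of algebras with parallelogram terms},
Internat. J. Algebra Comput. \textbf{22} (2012), 1250005.

\bibitem{MMM}
P.~Markovi\'c, M.~Mar\'oti and R.~McKenzie,
\emph{Finitely related clones and algebras with cube terms},
Order \textbf{29} (2012), 345--359.

\bibitem{Ma}
P.~Mayr,
\emph{The subpower membership problem for Mal'cev algebras},
Internat. J. Algebra Comput. \textbf{22} (2012), 1250075.

\bibitem{MSW}
G.~F.~McNulty, Z.~Sz\'ekely and R.~Willard,
\emph{Equational complexity of the finite algebra membership problem},
Internat. J. Algebra Comput. \textbf{18} (2008), 1283--1319.

\bibitem{Sh}
J.~Shriner,
\emph{Hardness results for the subpower membership problem},
arXiv:1707.08244.

\bibitem{Ug}
A.~B.~Ugol'nikov,
\emph{On the complexity of realizing a sequence of functions of many-valued logic by formulas} (Russian),
Mat. Voprosy Kibernet. \textbf{2} (1989), 174--176.

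\end{thebibliography}

\end{document}
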